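\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmz}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\rmap}{\longrightarrow}
\DeclareMathOperator{\tr}{tr}
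\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The Weil algebra and the kernel of the characteristic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class in the $q$-th row of the Bott-Shulman-Stasheff complex of a Lie group is a characteristic class for $q$-parameter families of flat bundles. For the real general linear group we determine all the relations among these classes. There are many that the Weil algebra does not predict: a class vanishes on every family as soon as it vanishes on direct sums of fixed flat bundles twisted by varying line bundles. As an application, we show that the map from differentiable to discrete cohomology, with trivial real coefficients, is not injective for gauge groups and for certain groups of diffeomorphisms, and that the Bott-Haefliger characteristic homomorphism of a current algebra has a kernel. The relations are invisible to deformation theory of any finite order. Their proof combines Hodge theory with an estimate at infinity on the variety of representations.
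\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Weil algebras and Van Est maps produce the characteristic classes that can be written down by smooth formulas. They do not say whether these classes are ever non-zero. Here we answer that question completely for families of flat real vector bundles. The answer is negative for a large and explicit ideal of classes.

The question is classical. For a Lie group $\cG$, possibly infinite dimensional, it asks whether the comparison map
\begin{equation}\label{comparison}\tag{$*$}
H^{\bullet}_d(\cG;\R)\rmap H^{\bullet}(\cG^{\delta};\R)
\end{equation}
from differentiable cohomology to the cohomology of the underlying discrete group is injective. For a Lie algebra $\mathfrak{G}$, each $\mathfrak{G}$-valued Maurer-Cartan form on a manifold $M$ induces a characteristic homomorphism $H^\bullet(\mathfrak{G})\to H^\bullet(M)$, and one asks whether these maps detect every class \cite{BH,Fuks}. For semisimple Lie groups, (\ref{comparison}) is injective by Borel's theorem on cocompact lattices \cite{Bor}. For vector fields, this is the non-triviality problem for the secondary classes of foliations; see \cite{Sta,Hur,Hur2}. The differentiable side is now well understood, both for Haefliger's groupoid \cite{AcC} and for diffeomorphism groups \cite{Nar}. The injectivity of (\ref{comparison}) for the latter is not, as is pointed out in \cite{Nar}.

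Our starting point is the paper of Arias Abad and Crainic \cite{AC}. They construct a Van Est map from the Bott-Shulman-Stasheff complex $\Omega^q(G_\bullet)$ of a Lie groupoid to the Weil algebra, and they compare the two along every row $q$. For a Lie group, the row $q=0$ contains the characteristic classes of flat bundles. The row $q$ contains those of $q$-parameter families: a class in $H^p(\Omega^q(G_\bullet))$ assigns to each family of flat bundles over a closed oriented $p$-manifold a $q$-form on the space of parameters. The best known example is Goldman's symplectic form \cite{Gol,Wei,Jef}.

For $G=GL_n(\R)$, the cohomology of the rows is the algebra
\[
\cH_n=\Lambda(h_1,h_3,h_5,\dots)\otimes\R[c_1,\dots,c_n],
\]
with one generator $h_i$ for each odd $i\le n$. These are the symbols familiar from foliation theory: the $h_i$ are the Borel classes and the $c_j$ are the Chern polynomials. There is an analogous algebra over $\C$, with all the $h_i$, $i\le n$. The obvious families are the \emph{split} ones,
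\[
(V_1\otimes L_1)\oplus\dots\oplus(V_l\otimes L_l),
\]
in which the flat bundles $V_j$ are fixed and only the flat line bundles $L_j$ vary. If $V_j$ has rank $n_j$, the classes of such a family are computed by the substitution
\[
r_{\bn}(h_i)=\sum_{j\,:\,n_j\ge i}h_i^{(j)},\qquad
r_{\bn}(P)=P(\xi_1I_{n_1}\oplus\dots\oplus\xi_lI_{n_l}),
\]
where $\bn=(n_1,\dots,n_l)$, $P$ is an invariant polynomial, and the $h_i^{(j)}$ and $\xi_j$ are new free variables. Our main result says that no other family detects anything more.

\begin{thmz}\label{thm1}
Over $\R$ or over $\C$, a class $w\in\cH_n$ vanishes on every smooth family of flat vector bundles of rank $n$ if and only if $r_{\bn}(w)=0$ for every partition $\bn$ of $n$.
\end{thmz}

The simplest case reads as follows. Let $\Gamma$ be any group, let $\rho:\Gamma\to SL_2(\C)$ be a representation, and let $v_1,v_2\in H^1(\Gamma;\mathfrak{sl}_2(\C))$ be tangent to a smooth family of representations through $\rho$. Then the product of the hyperbolic volume class with Goldman's pairing is zero:
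\[
\mathrm{vol}(\rho)\cup\tr(v_1\cup v_2)=0\quad\textrm{in } H^5(\Gamma;\C).
\]
Relations of this kind are the rule. For real bundles of rank $n\ge3$, the proportion of classes in the ideal $(h_3,h_5,\dots)$ that vanish on all families tends to one as the number of parameters grows (Corollary \ref{size}).

Theorem \ref{thm1} answers the injectivity question in the negative for several natural groups.

\begin{thmz}\label{thm2}
Let $X$ be a closed manifold of dimension at least two, and let $n\ge3$ be odd.
\begin{enumerate}
\item For the gauge group $\cG=C^\infty(X,GL_n(\R))$, the map (\ref{comparison}) is not injective in degree $2n+1$.
\item The same holds for the group of all diffeomorphisms of $X\times S^n$ that fix $X\times\{o\}$ pointwise, where $o\in S^n$.
\item The Lie algebra $\mathfrak{G}=C^\infty(X,\mathfrak{gl}_n(\R))$ has a non-zero continuous cohomology class of degree $2n+1$ which is sent to zero by the characteristic homomorphism of every $\mathfrak{G}$-valued Maurer-Cartan form on every manifold.
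\end{enumerate}
\end{thmz}

The gauge group is the group of bisections of the Lie groupoid $X\times GL_n(\R)$ over $X$. So the injectivity problem has a negative answer for Lie groupoids, already for a trivial bundle of groups.

Each class in $\cH_n$ depends only on the first derivatives of a family. Nevertheless, the relations of Theorem \ref{thm1} do not follow from the equations satisfied by any finite number of derivatives.

\begin{thmz}\label{thm3}
For all $n,q,N\ge1$ there are a finitely presented group $\Gamma$ and a $q$-parameter family of order $N$,
\[
\rho:\Gamma\rmap GL_n\big(\R[t_1,\dots,t_q]/(t_1,\dots,t_q)^{N+1}\big),
\]
on which every non-zero class of the $q$-th row of $\cH_n$ is non-zero.
\end{thmz}

The proof of Theorem \ref{thm1} is therefore global. A class gives an algebraic differential form on each smooth subvariety of the variety of representations. Because the Borel classes are rigid and the Chern classes are real, Hodge theory shows that this form is determined by its residues at the deepest points at infinity. Near such a point we construct metrics and connections in which an arbitrary family is exponentially close, locally on the base, to a split one. If the class vanishes on split families, the residues are then zero.

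The limits of these results should be stated plainly. We do not settle the injectivity problem for the full Haefliger groupoid or for the full diffeomorphism group of a closed manifold. Our proof uses that the group does not move the parameters, and the relations can fail when it does (Remark \ref{moving}). Theorem \ref{thm2} shows that a positive solution for foliations cannot come from an argument that applies to all Lie groupoids.

\vspace*{.1in}

The contents are as follows. Section \ref{reminder} recalls the algebra $\cH_n$. Section \ref{families} defines the classes of a family and treats split families. Section \ref{estimate} contains the estimate at infinity, and Section \ref{vanishing} deduces the vanishing theorem. Theorems \ref{thm2} and \ref{thm3} are proved in Section \ref{applications}. The appendix states what we need from Hodge theory.

Several ideas in the proof come from elsewhere. The study of representation varieties through valuations at infinity is due to Culler, Morgan and Shalen \cite{CuS,MS}. The ultrametric norms of Section \ref{estimate} are those of Goldman and Iwahori \cite{GI}, and their description by a finite system of weighted vectors is close to the one used by Keel and Tevelev \cite{KT}. That Goldman's form is logarithmic is familiar from its relation with $K_2$; see \cite{FG}. The work on Van Est maps that followed \cite{AC}, such as \cite{LM,CdH}, compares differentiable and infinitesimal cohomology and does not address the discrete side.

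\section{The general linear group: reminder on differentiable cohomology}\label{reminder}

Throughout the paper $\K$ is $\R$ or $\C$, $G=GL_n(\K)$ and $\g=\mathfrak{gl}_n(\K)$. Cohomology has coefficients in $\K$ unless we say otherwise.

\subsection{The generators}
The symmetric space of $G$ consists of the positive definite Hermitian matrices $H$ over $\K$, with the action $H\mapsto gHg^*$. The matrix-valued form
\[
\theta=dH\,H^{-1}
\]
transforms by conjugation, so the forms $\tr\theta^{2i-1}$ are invariant. By Van Est's theorem, $H^\bullet_d(G)$ is the algebra of invariant forms on the symmetric space. It is the exterior algebra on the classes
\[
h_i=[\tr\theta^{2i-1}],\qquad 1\le i\le n\quad(i\textrm{ odd if }\K=\R).
\]
The same forms with $i\geq 2$ generate an exterior algebra of invariant forms for $SL_n(\K)$. For $\K=\R$ the Van Est map $H_d^\bullet(G)\to H^\bullet(\g)$ is injective. See \cite{BW,Fuks} for these facts.

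The $\K$-valued invariant polynomials on $\g$ (holomorphic ones if $\K=\C$) form the algebra $\K[c_1,\dots,c_n]$. We view a polynomial of degree $q$ as a symmetric $q$-linear form. Put
\[
\cH_n=H_d^\bullet(G)\otimes\K[c_1,\dots,c_n],
\]
where $h_i$ has bidegree $(2i-1,0)$ and $c_j$ has bidegree $(j,j)$. The real algebra is a subalgebra of the complex one.

\subsection{The rows of the Bott-Shulman-Stasheff complex}
The $q$-th row $\Omega^q(G_\bullet)$ has $\Omega^q(G^p)$ in degree $p$, with the simplicial differential \cite{BSS}. Bott \cite{Bott} proved that its cohomology is $H_d^{p-q}(G;S^q\g^*)$. For $\K=\R$ this is $\cH_n^{p,q}$, and the Van Est map of \cite{AC} embeds it into the cohomology $H^{p-q}(\g;S^q\g^*)$ of the $q$-th row of the Weil algebra. The class $\alpha\otimes P$ is represented by the cup product of $\alpha$ with $P(\vartheta\cup\dots\cup\vartheta)$, where $\vartheta=dg\,g^{-1}$. The proofs below use only these representatives.

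\subsection{Restriction to blocks}
For a partition $\bn=(n_1,\dots,n_l)$ of $n$, the formulas of the introduction define an algebra map
\[
r_{\bn}:\cH_n\rmap\Lambda\big(h_i^{(j)}:1\le j\le l,\ i\le n_j\big)\otimes\K[\xi_1,\dots,\xi_l],
\]
where again $i$ is odd if $\K=\R$. The real map is the restriction of the complex one.

\begin{definition}
We denote by $\cK_n\subset\cH_n$ the intersection of the kernels of all the maps $r_{\bn}$. It is a bigraded ideal.
\end{definition}

\begin{example}\label{basic}
If $P$ vanishes on scalar matrices, then $h_nP\in\cK_n$ (with $n$ odd if $\K=\R$). Indeed, $h_n$ is killed by every partition with at least two parts and $P$ is killed by the remaining one.
\end{example}

Let $w=\sum_k\alpha_k\otimes P_k$ have bidegree $(p,q)$. Given matrix-valued $1$-forms $\theta,\eta_1,\dots,\eta_q$ on a manifold, we write
\begin{equation}\label{form}
w(\theta;\eta_1,\dots,\eta_q)=\sum_k\alpha_k(\theta)\wedge P_k(\eta_1,\dots,\eta_q),
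\end{equation}
where $\alpha_k(\theta)$ is obtained by substituting $\tr\theta^{2i-1}$ for $h_i$.

\begin{lemma}\label{block}
Let $w\in\cK_n^{p,q}$. If $\theta$ is block diagonal and each $\eta_a$ is scalar on each of the same blocks, then $w(\theta;\eta_1,\dots,\eta_q)=0$.
\end{lemma}

\begin{proof}
Let $\theta_j$ be the blocks of $\theta$, of sizes $n_j$, and let $\Pi_j$ be the projections onto them. By the Amitsur-Levitzki theorem $\theta_j^{2n_j}=0$ (see \cite{Ros}). Hence $\tr\theta^{2i-1}=\sum_{n_j\ge i}\tr\theta_j^{2i-1}$. Write $\eta_a=\sum_j\sigma_{aj}\Pi_j$. Then (\ref{form}) is a sum of terms
\[
\Big(\sum_k\alpha_k(\theta)\,P_k(\Pi_{j_1},\dots,\Pi_{j_q})\Big)\wedge\sigma_{1j_1}\wedge\dots\wedge\sigma_{qj_q}.
\]
Up to a numerical factor, the bracket is the coefficient of $\xi_{j_1}\cdots\xi_{j_q}$ in $r_{\bn}(w)$, with $\tr\theta_j^{2i-1}$ substituted for $h_i^{(j)}$. So it is zero.
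\end{proof}

\section{Families of flat bundles: definitions and the split case}\label{families}

\subsection{The classes of a family}
A \emph{smooth family} of representations of a group $\Gamma$, with parameters in a manifold $S$, is a homomorphism $\rho:\Gamma\to C^\infty(S,G)$. Each $x\in S$ gives a representation $\rho_x$. Each $v\in T_xS$ gives a cocycle
\[
\dot\rho_v(\gamma)=v(\rho(\gamma))\,\rho_x(\gamma)^{-1},
\]
and hence a class in $H^1(\Gamma;\g)$, where $\Gamma$ acts on $\g$ through $\rho_x$.

\begin{definition}
For $w=\sum_k\alpha_k\otimes P_k\in\cH_n^{p,q}$ and $v_1,\dots,v_q\in T_xS$, put
\begin{equation}\label{class}
w_\rho(v_1,\dots,v_q)=\sum_k\rho_x^*\alpha_k\cup P_k(\dot\rho_{v_1}\cup\dots\cup\dot\rho_{v_q})\in H^p(\Gamma).
\end{equation}
We say that $w$ \emph{vanishes on} $\rho$ if all these classes are zero.
\end{definition}

The expression (\ref{class}) is alternating in the $v_a$. Up to a factor $\pm q!$, it is what one gets by pulling back the representative of $w$ in $\Omega^q(G^p)$ along the maps $(\rho(\gamma_1),\dots,\rho(\gamma_p)):S\to G^p$. In particular, pairing with a class in $H_p(\Gamma)$ gives a smooth $q$-form on $S$.

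\subsection{Representatives by differential forms}\label{derham}
Suppose that $\Gamma=\pi_1(M)$ for a connected manifold $M$, and let $E_x\to M$ be the flat bundle of $\rho_x$. We use the same notation for the classes pulled back to $M$, and we ignore overall signs that depend only on $(p,q)$.

A metric on $E_x$ can be given as a positive section $H$ of $E_x\otimes\overline{E}_x$. Computed in flat frames, $\theta=dH\,H^{-1}$ is a global $\End E_x$-valued form, and $\tr\theta^{2i-1}$ represents $\rho_x^*h_i$.

Next, cover $M$ by contractible open sets $O_j$. A flat frame over $O_j$, depending smoothly on the parameter, defines a rule $\nabla^j$ for differentiating sections in the direction $v$. The differences $\nabla^j-\nabla^{j'}$ are flat sections of $\End E_x$, and they form a \v{C}ech cocycle representing $\dot\rho_v$. This remains true if each $\nabla^j$ is changed by a flat section of $\End E_x$. For a partition of unity $\psi_j$, the same class is represented by the closed form
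\begin{equation}\label{eta}
\eta=\sum_jd\psi_j\,(\nabla^j-\nabla^{j_0}),
\end{equation}
which does not depend on the locally chosen index $j_0$. If $\eta_a$ represents $\dot\rho_{v_a}$, then the form (\ref{form}) represents the class (\ref{class}).

We also need the rigidity of the Borel classes, which is well known \cite{CS}.

\begin{lemma}\label{rigid}
If $S$ is connected and $i\ge2$, then $\rho_x^*h_i\in H^{2i-1}(M)$ does not depend on $x$.
\end{lemma}

\begin{proof}
Consider a path $D_t$ of flat connections on a bundle with a fixed metric. The adjoint connections $D_t^*$ are flat too. Up to a non-zero constant, $\tr\theta^{2i-1}$ is the transgression of $\tr(\mathrm{curvature}^i)$ along the segment from $D_t$ to $D_t^*$. By Stokes' theorem, its class changes between $t=0$ and $t=1$ by the transgressions along the paths $D_t$ and $D_t^*$. These vanish, because the curvature on $M\times[0,1]$ is divisible by $dt$ and $i\ge2$.
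\end{proof}

\subsection{Split families}
The following is one direction of Theorem \ref{thm1}.

\begin{proposition}\label{split}
If $w\in\cH_n^{p,q}$ and $r_{\bn}(w)\ne0$, then $w$ is non-zero on a split family.
\end{proposition}

\begin{proof}
Choose torsion-free cocompact lattices $\Lambda_j\subset SL_{n_j}(\K)$ \cite{Bor}. Invariant forms are harmonic on the compact quotients, so the classes $h_i$ with $2\le i\le n_j$ (and $i$ odd if $\K=\R$) generate an exterior subalgebra of $H^\bullet(\Lambda_j)$. Put
\[
\Gamma=\Lambda_1\times\dots\times\Lambda_l\times\Z^{l+q},\qquad S=\Hom(\Z^{l+q},\R^l),
\]
and let $\rho_x(\lambda_1,\dots,\lambda_l,m)=\bigoplus_je^{x_j(m)}\lambda_j$.

Let $\varepsilon_1,\dots,\varepsilon_{l+q}$ be the standard basis of $H^1(\Z^{l+q})$. Take the point $x$ with $x_j=\varepsilon_j$, and the tangent vectors $v_a=\varepsilon_{l+a}\otimes\mu_a$ with $\mu_a\in\R^l$. Twisting by a line bundle does not change $h_i$ for $i\ge2$. So the classes $\rho_x^*\alpha$ are computed from $r_{\bn}(\alpha)$ by sending $h_1^{(j)}$ to $2n_j\varepsilon_j$, and $h_i^{(j)}$ to the class $h_i$ of $\Lambda_j$ for $i\geq 2$. This substitution is injective, by the K\"unneth formula.

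Moreover, $\dot\rho_{v_a}$ is $\varepsilon_{l+a}$ times the block scalar matrix $\mu_a$. Thus $w_\rho(v_1,\dots,v_q)$ is the polarization of $r_{\bn}(w)$ at $\mu_1,\dots,\mu_q$, multiplied by $\varepsilon_{l+1}\cdots\varepsilon_{l+q}$. It is non-zero for suitable $\mu_a$.
\end{proof}

\section{The estimate at infinity}\label{estimate}

In this section $\K=\C$. Let
\[
\cR=\C\{t_1,\dots,t_q\}[(t_1\cdots t_q)^{-1}]
\]
be the ring of germs of meromorphic functions with poles along the coordinate hyperplanes. Let $F$ be its field of fractions, and put $\partial_a=t_a\,\partial/\partial t_a$. Fix positive real numbers $\nu_1,\dots,\nu_q$ that are linearly independent over $\Q$. We approach the origin along the curve
\[
t(\tau)=(e^{-\nu_1\tau},\dots,e^{-\nu_q\tau}),\qquad\tau\to\infty.
\]

\begin{proposition}\label{main-est}
Let $M$ be a closed connected manifold and let $\rho:\pi_1(M)\to GL_n(\cR)$ be a homomorphism. Evaluate the classes of this family at the point $t(\tau)$.
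\begin{enumerate}[(a)]
\item For every invariant polynomial $P$ of degree $q$, the class $P_\rho(\partial_1,\dots,\partial_q)$ stays bounded in $H^q(M;\C)$ as $\tau\to\infty$.
\item If $w\in\cK_n^{p,q}$, then $w_\rho(\partial_1,\dots,\partial_q)$ tends to zero in $H^p(M;\C)$.
\end{enumerate}
\end{proposition}

The proof occupies the rest of the section. We will choose the metric and the forms (\ref{eta}) so that, near each point of $M$, they almost satisfy the hypotheses of Lemma \ref{block}.

\subsection{The absolute value}
Every non-zero $f\in\cR$ has a unique term $ct^m$ for which $\langle\nu,m\rangle$ is minimal. Leading terms are multiplicative, so they are defined for all non-zero $f\in F$. Put $|f|=e^{-\langle\nu,m\rangle}$. This is an ultrametric absolute value on $F$, trivial on $\C$. The value $f(\tau)$ of $f$ at $t(\tau)$ is defined for large $\tau$, and
\begin{equation}\label{growth}
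f(\tau)=(c+o(1))\,|f|^\tau .
\end{equation}
Choose $\Q$-linear maps $\pi_a:\R\to\Q$ with $\pi_a(\nu_b)=\delta_{ab}$. Then $m_a=-\pi_a(\log|f|)$, and taking logarithmic derivatives gives
\begin{equation}\label{derivative}
\big|\partial_af+\pi_a(\log|f|)\,f\big|<|f|,\qquad |\partial_af|\le|f|.
\end{equation}

\subsection{A field of norms}
Let $\E$ be the local system of $F$-vector spaces on $M$ defined by $\rho$, and let $E_\tau$ be the flat bundle at $t(\tau)$. Choose a finite good cover $\{V_i\}$ of $M$ and flat frames $s_{i1},\dots,s_{in}$ of $\E$ over $V_i$, whose transition matrices $g_{ij}$ lie in $GL_n(\cR)$. Choose also:
\begin{itemize}
\item open sets $V_i''\Subset V_i'\Subset V_i$ such that the $V_i''$ still cover $M$;
\item a number $A>0$ such that all entries of all the $g_{ij}$ have absolute value less than $e^A$;
\item smooth functions $u_i$ on $M$, equal to $0$ on $V_i''$ and to $-A$ outside $V_i'$;
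\item smooth functions $\chi_i\ge0$, supported in $V_i$ and equal to $1$ near $\overline{V_i'}$.
\end{itemize}
For $x\in M$, let $\Sigma_x$ be the finite list of the vectors $s_{ir}\in\E_x$ with $x\in V_i$. For $s=s_{ir}$ we write $u_s=u_i$ and $\chi_s=\chi_i$. The metric that we will use on $E_\tau$ is
\begin{equation}\label{metric}
H=\sum_s\chi_s\,e^{2\tau u_s}\,s(\tau)\otimes\overline{s(\tau)}.
\end{equation}

Fix $x\in M$. Among the bases $b_1,\dots,b_n$ of $\E_x$ taken from $\Sigma_x$, choose one that maximizes
\[
|b_1\wedge\dots\wedge b_n|\,e^{\beta_1+\dots+\beta_n},\qquad\textrm{where }\beta_r=u_{b_r}(x).
\]
Here the top exterior power is identified with $F$ in any way. Write each $s\in\Sigma_x$ as $s=\sum_rf_{sr}b_r$. Exchanging $b_r$ for $s$ cannot increase the quantity above, so
\begin{equation}\label{cramer}
|f_{sr}|\,e^{u_s(x)-\beta_r}\le1.
\end{equation}
Define a norm on $\E_x$ by
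\[
\Big\|\sum_rf_rb_r\Big\|_x=\max_r|f_r|\,e^{-\beta_r}.
\]
By (\ref{cramer}), it satisfies $\|s\|_x\le e^{-u_s(x)}$ for all $s\in\Sigma_x$. It is the largest ultrametric norm with this property, so it does not depend on the choice of basis.

\begin{definition}
A vector $s\in\Sigma_x$ is \emph{active} at $x$ if $\|s\|_x=e^{-u_s(x)}$. A pair $(s,r)$ is \emph{tight} if equality holds in (\ref{cramer}). The \emph{blocks} at $x$ are the classes of the equivalence relation on $\{1,\dots,n\}$ generated by: $r\sim r'$ if $(s,r)$ and $(s,r')$ are both tight for some $s$.
\end{definition}

Thus $s$ is active exactly when it belongs to a tight pair, and each $b_r$ is active. Below we identify nearby fibers of $\E$ by flat transport.

\begin{lemma}\label{continuity}
\begin{enumerate}[(i)]
\item If $s$ is active at $x$, then $\chi_s=1$ near $x$.
\item As $x'\to x$, the ratio $\|\cdot\|_{x'}/\|\cdot\|_x$ tends to $1$ uniformly.
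\item For $x'$ near $x$, every vector that is active at $x'$ is active at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $x\in V_i\setminus V_i'$, and choose $j$ with $x\in V_j''$. Any ultrametric norm with $\|s_{jr}\|\le1$ for all $r$ satisfies $\|s_{ir}\|<e^A=e^{-u_i(x)}$ for all $r$. So the $s_{ir}$ are not active at $x$, which proves (i). Moreover, they can be omitted from the conditions that define the norm.

For $x'$ near $x$ we have $\Sigma_x\subset\Sigma_{x'}$, and the additional vectors have indices $i$ with $x'\notin V_i'$. So both norms are defined by conditions on $\Sigma_x$, and (ii) follows from the continuity of the $u_s$. The additional vectors are not active at $x'$, and the finitely many strict inequalities $\|s\|_x<e^{-u_s(x)}$ persist near $x$. This gives (iii).
\end{proof}

\subsection{Adapted connections}
Fix $a\in\{1,\dots,q\}$. By a \emph{connection} on $\E_x$ we mean an additive map $\nabla$ such that $\nabla(fs)=(\partial_af)s+f\nabla s$. We call it \emph{adapted at $x$} if for each active $s$ there is $\mu\in\C$ with
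\[
\|\nabla s-\mu s\|_x<\|s\|_x.
\]

\begin{lemma}\label{adapted}
\begin{enumerate}[(i)]
\item There is a connection adapted at $x$.
\item A connection adapted at $x$ is adapted at all nearby points.
\item If $\nabla$ and $\nabla'$ are adapted at $x$, then $\nabla-\nabla'=D+T$. Here $D$ is a constant diagonal matrix in the basis $b_r$, scalar on each block, and $T$ has operator norm less than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\nabla b_r=\pi_a(\beta_r)b_r$. For an active $s$, with $\mu=\pi_a(u_s(x))$, we get
\[
\nabla s-\mu s=\sum_r\big(\partial_af_{sr}+\pi_a(\beta_r-u_s(x))f_{sr}\big)b_r.
\]
If $(s,r)$ is tight, then $\log|f_{sr}|=\beta_r-u_s(x)$, and by (\ref{derivative}) the $r$-th coefficient has absolute value less than $|f_{sr}|$. If it is not tight, this coefficient has absolute value at most $|f_{sr}|<e^{\beta_r-u_s(x)}$. In both cases the $r$-th term has norm less than $e^{-u_s(x)}=\|s\|_x$.

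(ii) This follows from Lemma \ref{continuity}, since the condition consists of finitely many strict inequalities.

(iii) The map $L=\nabla-\nabla'$ is $F$-linear, and for each active $s$ there is $\mu_s\in\C$ with $\|Ls-\mu_ss\|_x<\|s\|_x$. Define $Db_r=\mu_{b_r}b_r$. Then $T=L-D$ has operator norm less than $1$. It follows that $\|(D-\mu_s)s\|_x<\|s\|_x$ for each active $s$. A non-zero complex number has absolute value $1$, so $\mu_{b_r}=\mu_s$ whenever $(s,r)$ is tight. Hence $D$ is scalar on each block.
\end{proof}

By compactness, $M$ has a finite cover by balls $O_j$, each contained in some $V_i$, with the following property. For each $a$, there is a connection $\nabla_a^j$ on the constant local system $\E|_{O_j}$ which is adapted at every point of $O_j$. Choose a partition of unity $\psi_j$ with compact supports in the $O_j$, and put
\begin{equation}\label{eta2}
\eta_a=\sum_jd\psi_j\,(\nabla_a^j-\nabla_a^{j_0})(\tau).
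\end{equation}
Each $\nabla_a^j$ differs from the connection defined by a frame $s_{ir}$ by a matrix with entries in $F$. Only finitely many elements of $F$ occur, so they can all be evaluated for large $\tau$. By Subsection \ref{derham}, $\eta_a$ represents the derivative of the family along $\partial_a$ at $t(\tau)$.

\subsection{The estimate}

\begin{proof}[Proof of Proposition \ref{main-est}]
We estimate the forms $P(\eta_1,\dots,\eta_q)$ and $w(\theta;\eta_1,\dots,\eta_q)$ near a given point $x\in M$. They do not depend on the frame, so we may compute them in the flat frame
\[
\hat b_r=e^{\tau\beta_r}b_r(\tau).
\]
All the bounds below hold for large $\tau$, uniformly on a neighborhood of $x$ that does not depend on $\tau$.

Near $x$, only the indices $j$ with $x\in\mathrm{supp}\,\psi_j$ contribute to (\ref{eta2}), and we take $j_0$ among them. The corresponding connections are adapted at $x$. If $T$ has operator norm less than $1$, its entries in the basis $b_r$ satisfy $|T_{r'r}|\,e^{\beta_r-\beta_{r'}}<1$. By (\ref{growth}), the matrix of $T(\tau)$ in the frame $\hat b_r$ is then exponentially small. So Lemma \ref{adapted}(iii) gives a number $\delta>0$ such that
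\begin{equation}\label{est-eta}
\eta_a=\eta_a^0+O(e^{-\delta\tau}),
\end{equation}
where $\eta_a^0$ is independent of $\tau$ and is scalar on each block. In particular $P(\eta_1,\dots,\eta_q)$ is bounded near $x$. Since $M$ is compact, this proves (a).

Decrease $\delta$ so that the left hand side of (\ref{cramer}) is at most $e^{-\delta}$ for every pair that is not tight. Let $\epsilon>0$, and work on a neighborhood of $x$ on which $|u_s-u_s(x)|\le\epsilon$ for all $s$. In our frame, the vector $e^{\tau u_s}s(\tau)$ is the column $c_s$ with entries
\[
c_{sr}=f_{sr}(\tau)\,e^{\tau(u_s-\beta_r)}.
\]
By (\ref{growth}), these entries are $O(e^{\epsilon\tau})$, and they are $O(e^{(\epsilon-\delta)\tau})$ if $(s,r)$ is not tight. Near $x$, the metric (\ref{metric}) and its differential are
\[
H=\sum_{s\in\Sigma_x}\chi_s\,c_sc_s^*,\qquad dH=\sum_{s\in\Sigma_x}(d\chi_s+2\tau\chi_s\,du_s)\,c_sc_s^*.
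\]

Write $H=H_0+H_1$, where $H_0$ is the block diagonal part. If $r$ and $r'$ lie in different blocks, then for each $s$ at most one of $(s,r)$ and $(s,r')$ is tight. Hence
\[
H_1,\ dH_1=O(\tau e^{(2\epsilon-\delta)\tau}),\qquad dH,\ dH_0=O(\tau e^{2\epsilon\tau}).
\]
The terms with $s=b_r$ have $\chi_s=1$ near $x$, by Lemma \ref{continuity}(i). They show that $H\ge e^{-2\epsilon\tau}I$, and the same bound holds for $H_0$. Put $\theta_0=dH_0\,H_0^{-1}$, which is block diagonal. From the identity
\[
\theta-\theta_0=dH_1\,H^{-1}-dH_0\,H^{-1}H_1H_0^{-1}
\]
we obtain
\begin{equation}\label{est-theta}
\theta,\ \theta_0=O(\tau e^{4\epsilon\tau}),\qquad\theta-\theta_0=O(\tau^2e^{(8\epsilon-\delta)\tau}).
\end{equation}

Now let $w\in\cK_n^{p,q}$. By Lemma \ref{block}, $w(\theta_0;\eta_1^0,\dots,\eta_q^0)=0$. The expression (\ref{form}) is a polynomial of degree $p$ in the entries of its arguments. So (\ref{est-eta}) and (\ref{est-theta}) give
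\[
w(\theta;\eta_1,\dots,\eta_q)=O\big(\tau^{p+1}e^{((4p+8)\epsilon-\delta)\tau}\big).
\]
The number $\delta$ was chosen before $\epsilon$, so we may take $(4p+8)\epsilon<\delta$. The form then tends to zero uniformly near $x$. By compactness it tends to zero uniformly on $M$, which proves (b).
\end{proof}

\section{The vanishing theorem}\label{vanishing}

Together with Proposition \ref{split}, the next result proves Theorem \ref{thm1}.

\begin{theorem}\label{van}
Every $w\in\cK_n$ vanishes on every smooth family of representations of every group.
\end{theorem}

The proof has two parts. We first treat algebraic families, and then reduce the general case to them. Let $\cH_n'\subset\cH_n$ be the subalgebra generated by the $c_j$ and by the $h_i$ with $i\ge2$.

\begin{proposition}\label{algebraic}
Let $M$ be a closed connected oriented $p$-manifold, $U$ a smooth connected complex algebraic variety, and $\rho:\pi_1(M)\to GL_n(\mathcal{O}(U))$ a homomorphism. If $q\geq 1$ and $w\in\cK_n^{p,q}\cap\cH_n'$, then the $q$-form $\omega=\langle w_\rho,[M]\rangle$ on $U$ is zero.
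\end{proposition}

\begin{proof}
For an invariant polynomial $P$ of degree $q$ and $y\in H_q(M;\C)$, put $\omega(P,y)=\langle P_\rho,y\rangle$. The cocycle defining $P_\rho$ is a polynomial in the entries of the matrices $\rho(\gamma)^{\pm1}$ and their differentials. So $\omega(P,y)$ is a regular algebraic $q$-form on $U$.

Write $w=\sum_k\alpha_k\otimes P_k$. By Lemma \ref{rigid}, the classes $\rho_u^*\alpha_k\in H^\bullet(M;\C)$ do not depend on $u\in U$. Hence $\omega=\sum_k\omega(P_k,y_k)$, where $y_k$ is Poincar\'e dual to $\rho_u^*\alpha_k$. In particular, $\omega$ is a complex linear combination of forms $\omega(P,y)$ in which $P$ is a monomial in the $c_j$ and $y$ is an integral class.

Every $q$-dimensional subspace of a tangent space of $U$ is tangent to a smooth locally closed subvariety of dimension $q$. So we may assume that $\dim U=q$ and that $U$ is affine. By Hironaka's theorem, $U=\overline{U}\setminus Z$, with $\overline{U}$ smooth and projective and $Z$ a divisor with simple normal crossings. We check the three hypotheses of Lemma \ref{hodge} in the appendix.

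\emph{The forms $\omega(P,y)$ are logarithmic.} At a point of $Z$, choose local coordinates such that $Z\subset\{t_1\cdots t_q=0\}$. Then $\rho$ takes values in $GL_n(\cR)$, and
\[
\omega(P,y)=f\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_q}{t_q},\qquad f=\langle P_\rho(\partial_1,\dots,\partial_q),y\rangle\in\cR.
\]
By Proposition \ref{main-est}(a) and (\ref{growth}), $|f|\le1$ for every admissible choice of $\nu$. So each monomial $t^m$ occurring in $f$ satisfies $\langle\nu,m\rangle\ge0$ for a dense set of positive vectors $\nu$. This forces all $m_a\ge0$, so $f$ is holomorphic. Thus $\omega(P,y)$ has at most simple poles along $Z$.

\emph{Their classes are multiples of real classes}, when $P$ is a monomial in the $c_j$ and $y$ is integral. The family defines a vector bundle $E$ on $M\times U$. Choose a connection on $E$ that restricts to the flat one on each $M\times\{u\}$. Its curvature is $\Omega^{1,1}+\Omega^{0,2}$, where the indices are the degrees along $M$ and along $U$. For $v\in T_uU$, the form $i_v\Omega^{1,1}$ on $M$ represents $\pm\dot\rho_v$. The component of $P(\Omega)$ of degree $q$ along $M$ is $P(\Omega^{1,1})$, and its integral over $y$ is $\pm q!\,\omega(P,y)$. By Chern-Weil theory, the class of this integral is $\pm(2\pi i)^q$ times the slant product of a monomial in the Chern classes of $E$ with $y$. That slant product is an integral class.

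\emph{The residues of $\omega$ at the corners are zero.} Consider a point at which $q$ components of $Z$ meet. There $\omega=f\,\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_q}{t_q}$ with $f$ holomorphic, and the residue is $f(0)$. By Proposition \ref{main-est}(b),
\[
f(t(\tau))=\langle w_\rho(\partial_1,\dots,\partial_q),[M]\rangle\rmap0.
\]
So $f(0)=0$.

Lemma \ref{hodge} now gives $\omega=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{van}]
A real family is also a complex one, with the same classes, and the real ideal $\cK_n$ is contained in the complex one. So assume that $\K=\C$. We may also assume that $w$ has a bidegree $(p,q)$. The partition $(n)$ shows that $\cK_n^{p,0}=0$, so we take $q\ge1$.

Write $w=w'+h_1w''$ with $w',w''\in\cH_n'$. The elements $r_{\bn}(w')$ and $r_{\bn}(w'')$ do not involve the variables $h_1^{(j)}$, while $r_{\bn}(h_1)=\sum_jh_1^{(j)}$. So $w'$ and $w''$ lie in $\cK_n$. Since $(h_1w'')_\rho=\rho_x^*h_1\cup w''_\rho$, it is enough to treat the case $w\in\cK_n\cap\cH_n'$.

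Let $\rho:\Gamma\to C^\infty(S,G)$ be a smooth family. By Thom's theorem, $H_p(\Gamma;\Q)$ is spanned by the images of the fundamental classes of closed connected oriented manifolds $M$ mapping to $B\Gamma$. Fix such an $M$, and regard $\rho$ as a family of representations of $\pi_1(M)$. We must show that the smooth $q$-form $\omega_S=\langle w_\rho,[M]\rangle$ on $S$ is zero.

The family is a smooth map $\varphi$ from $S$ into the affine variety $\Hom(\pi_1(M),G)$. Partition this variety into finitely many smooth, connected, locally closed subvarieties $U$. The sets $\varphi^{-1}(U)$ are locally closed and finite in number, so the union of their interiors is dense in $S$. On the interior of $\varphi^{-1}(U)$, the map $\varphi$ is a smooth map into the manifold $U$, and $\omega_S$ is the pull-back of the form associated with the tautological family on $U$. That form is zero by Proposition \ref{algebraic}. By continuity, $\omega_S=0$.
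\end{proof}

\begin{remark}\label{moving}
The theorem does not extend to groups that move the parameters. The classical example is the transversely projective foliation of codimension three on a compact quotient of $SL_4(\R)/SO(3)$. There $h_1h_3c_1^3$ is a volume form, and the total Chern form of the normal bundle is $(1+c_1/4)^4$. So $h_1h_3c_1(c_1^2-3c_2)$ is non-zero for this foliation. On the other hand, it lies in $\cK_3$ by Example \ref{basic}.
\end{remark}

\section{Applications}\label{applications}

From now on $\K=\R$.

\subsection{The classes are non-zero infinitesimally}
Let $B$ be either $C^\infty(X)$ or a truncated polynomial algebra as in Theorem \ref{thm3}. Let $\mathrm{ev}:B\to\R$ be the evaluation at a point, and let $v_1,\dots,v_q$ be linearly independent tangent vectors at that point. Choose $f_a\in\ker(\mathrm{ev})$ with $v_b(f_a)=\delta_{ab}$.

Formula (\ref{class}), applied to the identity of $GL_n(B)$, is given by a smooth cocycle. So it defines a differentiable class
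\[
w_B\in H_d^p(GL_n(B)),
\]
which is pulled back from the finite dimensional group of $1$-jets. The Van Est map is a chain map also for infinite dimensional Lie groups \cite[Appendix B]{Neeb}, and it respects products. Up to normalization, it sends $w_B$ to the class of the Lie algebra cocycle
\[
\Phi_w=\sum_k\mathrm{ev}^*\bar\alpha_k\wedge P_k(v_1,\dots,v_q)
\]
on $\g\otimes B$. Here $\bar\alpha_k\in\Lambda\g^*$ is the pull-back to $G$ of the invariant form $\alpha_k$, and $v_a$ is viewed as a $\g$-valued $1$-cochain on $\g\otimes B$.

\begin{lemma}\label{nonzero}
If $0\ne w\in\cH_n^{p,q}$, then $\Phi_w$ is not a coboundary. Hence $w_B$ is non-zero, even on the identity component of $GL_n(B)$.
\end{lemma}

\begin{proof}
We construct a cycle on which $\Phi_w$ is non-zero. For an invariant symmetric tensor $T=\sum\zeta_1\otimes\dots\otimes\zeta_q\in\g^{\otimes q}$, put
\[
Z_T=\sum\zeta_1f_1\wedge\dots\wedge\zeta_qf_q\in\Lambda^q(\g\otimes B).
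\]
Each term of the boundary of $Z_T$ contracts two slots of $T$ with the bracket. So $Z_T$ is a cycle, because $T$ is symmetric. It is invariant under the constants $\g\subset\g\otimes B$.

An invariant chain $Y\in(\Lambda^{p-q}\g)^{\g}$ is a cycle of $\g$. Since $Z_T$ is an invariant cycle, $Y\wedge Z_T$ is a cycle of $\g\otimes B$. The map $\mathrm{ev}$ kills the $f_a$, and the $v_a$ kill the constants. Therefore
\[
\Phi_w(Y\wedge Z_T)=\sum_k\bar\alpha_k(Y)\,P_k(T).
\]
As $\g$ is reductive, the invariant chains $Y$ represent all of $H_\bullet(\g)$, and the invariant tensors $T$ separate the invariant polynomials. The map $H_d^\bullet(G)\to H^\bullet(\g)$ is injective. So this number is non-zero for some $Y$ and $T$.
\end{proof}

\subsection{Gauge groups and diffeomorphism groups}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $P(\zeta)=n\tr(\zeta^2)-(\tr\zeta)^2$ and $w=h_nP$. This class has bidegree $(2n+1,2)$, and it lies in $\cK_n$ by Example \ref{basic}. Take $B=C^\infty(X)$ and two independent tangent vectors $v_1,v_2$ at a point of $X$.

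(1) By Lemma \ref{nonzero}, $w_B\ne0$ in $H_d^{2n+1}(\cG)$. Its image in $H^{2n+1}(\cG^\delta)$ is $w_\rho(v_1,v_2)$ for the tautological family $\rho:\cG^\delta\to C^\infty(X,G)$. This is zero by Theorem \ref{van}.

(2) Call this group $\mathcal{D}$. The derivative in the direction normal to $X\times\{o\}$ is a smooth homomorphism $\mathcal{D}\to\cG$. Let $G$ act on the sphere $S^n$ of rays in $\R\oplus\R^n$, and take $o$ to be the ray through $(1,0)$. Letting $\cG$ act fiberwise on $X\times S^n$ gives a smooth section $\cG\to\mathcal{D}$. So the pull-back of $w_B$ to $\mathcal{D}$ is non-zero in differentiable cohomology. It is zero in discrete cohomology by (1).

(3) The continuous cocycle $\Phi_w$ has a non-zero class by Lemma \ref{nonzero}. A Maurer-Cartan form $\mathcal{A}\in\Omega^1(M;\mathfrak{G})$ is a smooth family of flat connections $d+\mathcal{A}_x$ on the trivial bundle over $M$, with parameters $x\in X$. We may assume that $M$ is connected. For the standard metric $\theta=\mathcal{A}_x+\mathcal{A}_x^{T}$, and the form $v_a(\mathcal{A})$ represents the derivative of the holonomy along $v_a$, up to sign. So $\Phi_w(\mathcal{A})$ represents $\pm w_\rho(v_1,v_2)$ for the holonomy family $\rho$. It is exact by Theorem \ref{van}.
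\end{proof}

The same proof applies to every non-zero $w\in\cK_n^{p,q}$ with $q\le\dim X$.

\subsection{Families of finite order}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $B$ be the truncated polynomial algebra, $\mathfrak{m}$ its maximal ideal, and $\mathfrak{m}_\Z\subset\mathfrak{m}$ the set of elements with integer coefficients. The identity component of $GL_n(B)$ is
\[
L=(SL_n(\R)\times\R_{>0})\ltimes(1+M_n(\mathfrak{m})).
\]
Choose a central division algebra of degree $n$ over $\Q$ that splits over $\R$, and an order $\mathcal{O}\subset M_n(\R)$ in it. The group $\mathcal{O}^1$ of units of determinant one is a cocompact lattice in $SL_n(\R)$; see \cite{Mor}. Hence
\[
\Gamma=(\mathcal{O}^1\times2^{\Z})\ltimes(1+\mathcal{O}\otimes\mathfrak{m}_\Z)
\]
is a cocompact lattice in $L$. In particular it is finitely presented.

By Shapiro's lemma, $H^\bullet(\Gamma)=H_d^\bullet(L;C^\infty(\Gamma\backslash L))$. Integration over $\Gamma\backslash L$ splits off the constant functions, so the restriction $H_d^\bullet(L)\to H^\bullet(\Gamma)$ is injective. By Lemma \ref{nonzero}, the inclusion $\rho:\Gamma\to GL_n(B)$ has the required property.
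\end{proof}

\subsection{The size of the kernel}
The relations do not appear when the rank is large, and they dominate when the number of parameters is large.

\begin{corollary}\label{size}
\begin{enumerate}[(i)]
\item Let $w\ne0$ have polynomial degree $q$ and involve only the $h_i$ with $i\le m$, where $m\geq 1$. If $m+q\le n$, then $w$ is non-zero on some family.
\item Let $n\ge3$, and let $J_q$ be the part of polynomial degree $q$ of the ideal $(h_3,h_5,\dots)\subset\cH_n$. The dimension of $J_q$ grows like $q^{n-1}$, while the classes that vanish on all families have codimension $O(q^{n-3})$ in $J_q$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Take $\bn=(m,1,\dots,1)$, and set $\xi_1=0$ and $h_1^{(j)}=0$ for $j\ge2$. What remains of $r_{\bn}$ sends $h_i$ to $h_i^{(1)}$ for $i\le m$. It sends the $c_j$ to the elementary symmetric functions of $n-m\ge q$ variables. So it does not kill $w$, and Proposition \ref{split} applies.

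(ii) The polynomials of degree $q$ in $c_1,\dots,c_n$ form a space whose dimension grows like $q^{n-1}$. The map $r_{\bn}$ kills $J_q$ unless some part of $\bn$ is at least $3$. In that case $\bn$ has at most $n-2$ parts, so $r_{\bn}(J_q)$ has dimension $O(q^{n-3})$. Now apply Theorem \ref{thm1}.
\end{proof}

\section{Appendix: logarithmic forms and their residues}\label{appendix}

Let $\overline{U}$ be a smooth projective variety of dimension $q$, let $Z$ be a divisor with simple normal crossings, and put $U=\overline{U}\setminus Z$. A \emph{logarithmic $q$-form} is a rational $q$-form which is regular on $U$ and has at most simple poles along $Z$. A \emph{corner} is a point at which $q$ components of $Z$ meet.

We use the following results of Deligne \cite[\S3.2]{Del}. The space $H^q(U;\C)$ has a Hodge filtration $F$ and a real weight filtration $W$ with these properties.
\begin{itemize}
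\item Taking classes identifies the space of logarithmic $q$-forms with $F^qH^q(U;\C)$.
\item The filtration $F$ induces a pure Hodge structure of weight $m$ on $W_m/W_{m-1}$.
\item A logarithmic $q$-form whose residues at all the corners are zero has its class in $W_{2q-1}$.
\end{itemize}

\begin{lemma}\label{hodge}
Let $\omega$ be a complex linear combination of $q$-forms which are logarithmic and whose classes are complex multiples of real classes. If the residues of $\omega$ at all the corners are zero, then $\omega=0$.
\end{lemma}

\begin{proof}
A multiple of a real class that lies in $F^q$ also lies in $\overline{F^q}$. Hence $[\omega]\in F^q\cap\overline{F^q}\cap W_{2q-1}$. Suppose that $[\omega]\ne0$, and let $m$ be minimal with $[\omega]\in W_m$. Then $[\omega]$ gives a non-zero element of $F^q\cap\overline{F^q}$ in a pure Hodge structure of weight $m<2q$, which is impossible. So $[\omega]=0$, and therefore $\omega=0$.
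\end{proof}

\end{document}
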